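\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\Mbar{\overline{M}}
\newcommand\PsAut{\operatorname{PsAut}}
\newcommand\Bir{\operatorname{Bir}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\ord{\operatorname{ord}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\mc{\mathcal{C}}
\newcommand\md{\mathcal{D}}
\newcommand\pos{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Pseudo-automorphisms of $\Mbar_{0,7}$]{The pseudo-automorphism group of $\Mbar_{0,7}$}
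\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the moduli space $\Mbar_{0,7}$ of stable rational curves with seven marked points are the permutations of the points. Its cones of effective and movable divisors are preserved by a larger group, formed by the birational self-maps which are isomorphisms in codimension one.

We determine this group. It is the semidirect product of a free product of groups of order two with the amalgam $S_7*_{\PSL_2(7)}\PGL_2(7)$. It is generated by $S_7$ and two involutions, one of which comes from a theorem of White (1915) on twisted cubics. The group induces every permutation of the $21$ boundary divisors on which two points collide, and it carries Keel--Vermeire divisors to boundary divisors.
\end{abstract}
\maketitle

\section{Introduction}
A pseudo-automorphism of a smooth projective variety is a birational self-map such that neither it nor its inverse contracts a divisor. These maps form a group $\PsAut$, which acts on the Picard group and preserves the cones of effective and of movable divisors.

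We work over $\CC$, with the following notation.
\begin{defi}
Let $M=\Mbar_{0,7}$, with interior $M^0=M_{0,7}$. Its boundary has $21$ components $D_{ij}$, indexed by the pairs in $[7]=\{1,\dots,7\}$, and $35$ components $D_T$, indexed by the triples $T\subset[7]$. Put $B=\sum_{i<j}D_{ij}$.
\end{defi}

The subject of this paper is
\begin{problem}\label{mainp}
Find the group $\PsAut(M)$.
\end{problem}

Bruno and Mella \cite{BrM} proved that $\operatorname{Aut}(\Mbar_{0,n})=S_n$ for $n\geq5$. The birational geometry of these spaces is much less rigid. Castravet and Tevelev \cite{CT} showed that $\Mbar_{0,n}$ is not a Mori dream space for large $n$, and Mullane \cite{Mu} reached $n\geq 8$. For $n=7$, Dutour Sikiri\'c and Jovinelly \cite{DSJ} found many extremal divisors by computer. Braun \cite{Br} has recently constructed infinitely many, by showing that a triple cover of $M$ is birational to the Hilbert square of Vinberg's K3 surface of discriminant three. Vinberg \cite{Vi} computed the automorphism group of that surface, and this supplies an infinite subgroup of $\PsAut(M)$. To our knowledge, neither generators nor the structure of the whole group have been found before.

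\subsection{White's involution}\label{introwhite}
Fix a Fano plane on the set $[7]$, that is, seven triples $L$ (its lines) such that each pair lies in exactly one of them. Let $H\subset S_7$ be its automorphism group, so $H\cong\PSL_2(7)$. Fix also a polarity of this plane, and use it to label the lines by $[7]$.

Let $x=(x_1,\dots,x_7)\in M^0$, and represent $x_i$ by a vector $v_i\in\CC^2$. Each line $L$ gives a binary cubic
$$F_L=\prod_{i\in L}v_i\ \in\ \PP(\Sym^3\CC^2)=\PP^3.$$
White \cite{Wh} (see also Coble \cite{Cob}) proved that for general $x$ the seven points $F_L$ lie on a twisted cubic. They therefore define a new point $\iota(x)\in M^0$.

The three lines through $p\in[7]$ divide the other six indices into pairs $ab$, $cd$, $ef$. Let
$$Q_p=\det(v_av_b,\ v_cv_d,\ v_ev_f)$$
be the determinant of the three corresponding binary quadrics. Let $Z_p\subset M$ be the closure of the locus $Q_p=0$ in $M^0$. It is the Keel--Vermeire divisor \cite{Ve} attached to these three pairs.

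\begin{theorem}\label{white}
The map $\iota$ is a pseudo-automorphism of $M$ of order two, and $\langle H,\iota\rangle\cong\PGL_2(7)$. It exchanges the seven boundary divisors $D_L$ with the seven divisors $Z_p$.
\end{theorem}

\subsection{A second involution}
\begin{defi}\label{defN}
On the free abelian group with basis $r_T$, where $T$ runs through the triples in $[7]$, consider the symmetric bilinear form
\begin{equation}\label{gram}
(r_T,r_{T'})=\begin{cases}-2& T=T',\\ 1& T\cap T'=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $N$ be the quotient by the radical of this form.
\end{defi}
We will see in Section \ref{lattice} that $D_T\mapsto r_T$ identifies $\Pic(M)/\langle K_M,D_{ij}\rangle$ with $N$, and that $\PsAut(M)$ acts faithfully on $N$ by isometries.

Up to relabeling there is one set of ten triples in $\{1,\dots,6\}$ which covers each pair twice, the $2$-$(6,3,2)$ design
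$$\mathcal{B}=\{123,134,145,156,126,235,346,245,356,246\}.$$
There is a vector $b\in N$ with $(b,r_T)=3$ for $T\in\mathcal{B}$ and $(b,r_T)=0$ for all other $T$. It satisfies $(b,b)=-6$ (Proposition \ref{walls}). The reflection in $b$ is
\begin{equation}\label{tau}
r_T\mapsto r_T+b\quad(T\in\mathcal{B}),\qquad r_T\mapsto r_T\quad(T\notin\mathcal{B}).
\end{equation}

\subsection{The group}
The following theorem solves Problem \ref{mainp}.
\begin{theorem}\label{main}
\begin{enumerate}
\item A unique pseudo-automorphism $\tau$ of $M$ induces the reflection \eqref{tau}. The group $\PsAut(M)$ is generated by $S_7$, $\iota$ and $\tau$.
\item The subgroup generated by $S_7$ and $\iota$ is the amalgamated product $S_7*_H\PGL_2(7)$.
\item The normal closure $R$ of $\tau$ is a free product of groups of order two, and
$$\PsAut(M)=R\rtimes\bigl(S_7*_{\PSL_2(7)}\PGL_2(7)\bigr).$$
\end{enumerate}
\end{theorem}

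The relations among the pairs in $[7]$ are invisible in codimension one:
\begin{corollary}\label{s21}
$\PsAut(M)$ permutes the $21$ divisors $D_{ij}$, and the resulting homomorphism $\PsAut(M)\to S_{21}$ is surjective.
\end{corollary}

We also classify the divisors which stay rigid when arbitrary poles along $B$ are allowed.
\begin{corollary}\label{rigid}
Consider the prime divisors $D\not\subset B$ such that every regular function on $M-(B\cup D)$ is constant. They form exactly two orbits under $\PsAut(M)$. One contains all the $D_T$ and all the $Z_p$. The other contains the divisor coming from the Hilbert--Chow divisor of the Hilbert square.
\end{corollary}

\subsection{Methods and scope}
Braun's theorem and the Torelli theorem identify $\PsAut(M)$ with the symmetry group of a Weyl chamber in $N$. We study that chamber by Borcherds' method \cite{Bo1}, which restricts Conway's chamber \cite{Con} from the lattice $II_{1,25}$. Its walls turn out to be small block designs on $[7]$, so they can be listed by hand. The only walls which are not mirrors correspond to Fano planes, and White's involution crosses them. Amalgams arise in a similar way in \cite{Bo2}, and free products of involutions occur in \cite{Vi}.

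We do not determine all extremal rays of the effective cone of $M$, and we prove nothing about $\PsAut(\Mbar_{0,n})$ for $n\geq8$.

\section{The triple cover}
\subsection{A tricanonical form}
The group $\Pic(M)$ is free of rank $42$ and generated by the boundary \cite{Ke}, and $3K_M+B=0$ in it \cite{KM}. Let $\Omega$ be a rational tricanonical form with divisor $-B$. It is unique up to a scalar.

\begin{lemma}\label{terminal}
Let $E$ be a prime divisor over $M$. Then $\ord_E\Omega=-1$ if $E$ is one of the $D_{ij}$, $\ord_E\Omega=0$ if $E$ is any other divisor on $M$, and $\ord_E\Omega>0$ if $E$ is exceptional over $M$. Hence a birational self-map of $M$ which preserves $\Omega$ up to a scalar is a pseudo-automorphism, and permutes the $D_{ij}$.
\end{lemma}
\begin{proof}
The number $1+\frac13\ord_E\Omega$ is the log discrepancy of $E$ for the pair $(M,\frac13B)$. Since $B$ has simple normal crossings, it is at least $\frac23c$ when the center of $E$ has codimension $c$. This exceeds $1$ for $c\geq2$.
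\end{proof}

Let $\pi:\widetilde M\to M$ be the normal cyclic triple cover on which $\Omega$ becomes the cube of a rational $4$-form $\omega$. It is branched exactly along $B$, with the same monodromy around all the $D_{ij}$. Let $\sigma$ generate its deck group, and put $V=\pi^{-1}(M-B)$.

\subsection{Braun's theorem}
Let $X$ be the K3 surface with transcendental lattice $A_2$, and let $Y=X^{[2]}$ be its Hilbert square.
\begin{theorem}[Braun \cite{Br}]\label{braun}
$\widetilde M$ is birational to $Y$.
\end{theorem}
We include a proof for completeness. Like Braun's, it passes through a variety of lines. For the classical facts on the Segre cubic, see \cite{Do}.

\begin{proof}
The quadrics through five general points $p_1,\dots,p_5$ map $\PP^3$ birationally onto the Segre cubic $S=\{s=0\}\subset\PP^4$. The complement in $\PP^3$ of the ten planes $\langle p_i,p_j,p_k\rangle$ embeds in the smooth locus of $S$. It is identified with $M_{0,6}$ by sending $p$ to the twisted cubic through $p_1,\dots,p_5,p$ \cite{Ka}. Exactly six lines of $S$ pass through such a point $p$, namely the images of this cubic and of the five lines $\langle p,p_i\rangle$. Projection from $p$ identifies the marked cubic with a smooth conic in $\PP(T_pS)$, marked by the directions of the six lines.

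Write $s=s_1+s_2+s_3$ in affine coordinates centered at $p$, with $s_k$ homogeneous of degree $k$. The six directions are the solutions of $s_1=s_2=s_3=0$. So the conic is $s_1=s_2=0$, and $s_3$ has six simple zeros on it. Thus $M^0$ is the variety of pairs $(p,[v])$ with $s_1(v)=s_2(v)=0\neq s_3(v)$. The equation $u^3=s_3(v)$ defines an \'etale cyclic triple cover $F\to M^0$. Its points are the lines $t\mapsto(p+tv,tu)$ on the cubic fourfold $\{z^3=s\}\subset\PP^5$.

Let $m_{ij}\in\ZZ/3$ be the monodromy of $F$ around $D_{ij}$. We have $m_{i7}=1$ for all $i$, and the $m_{ij}$ are invariant under $S_5$. A general fiber of the map forgetting the $i$th point gives $\sum_jm_{ij}=0$. Taking $i=6$ and then $i=1$, we find that all $m_{ij}$ equal $1$. The monodromy around $D_{\{i,j,k\}}$ is $m_{ij}+m_{jk}+m_{ik}=0$. As $M$ is simply connected, $F\cong\pi^{-1}(M^0)$.

Now choose homogeneous coordinates $(t:y)$ on $\PP^4$ in which $(1:0)$ is a node of $S$. Then $s=t\,q(y)+c(y)$, where $q=0$ is a smooth quadric in $\PP^3$ on which $c=0$ cuts three lines from each ruling. The surface $X_0=\{q=0,\ z^3=c\}\subset\PP^4$ is a K3 surface with nine $A_2$ points. On its resolution, the automorphism of order three which scales $z$ fixes $20$ independent divisor classes. So the transcendental lattice has rank two, and has an isometry of order three which is trivial on its discriminant group. This forces it to be $A_2$, so the resolution is $X$.

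On a general secant line of $X_0$ the form $q$ divides $z^3-c$. Setting $t=(z^3-c)/q$ lifts the secant to a line of $\{z^3=s\}$. The lift determines the two points of $X_0$ as the zeros of $q$. It lies in $F$ provided that a general secant meets $z=0$ in a general point of $\PP^3$. To check this, note that the five-dimensional projective variety of pointed secant lines surjects onto $\PP^4$. The preimage of $z=0$ has pure dimension four, while the lines contained in $z=0$ contribute dimension at most three. So this preimage is irreducible and birational to the family of secants, as required. We obtain a generically injective, hence birational, map $Y\dashrightarrow F$.
\end{proof}

\begin{lemma}\label{small}
$V$ and $Y$ are isomorphic in codimension one. Moreover, every pseudo-automorphism of $M$ preserves $\Omega$ up to a scalar.
\end{lemma}
\begin{proof}
Consider a divisor over $\widetilde M$, lying above $E$ with ramification index $e$. The order of $\omega$ along it is $\frac e3\ord_E\Omega+e-1$. By Lemma \ref{terminal} this is nonnegative, and it is zero exactly for the divisors on $V$. So $\omega$ is the holomorphic volume form of $Y$. That form has order zero exactly along the divisors on $Y$, which proves the first claim.

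It follows that regular functions on $M-B$ are constant. So $\Omega^{-1}$ spans $H^0(M,-3K_M)$, which gives the second claim.
\end{proof}

\section{Reduction to a lattice}\label{lattice}
\subsection{The Picard lattice of $Y$}
With the Beauville--Bogomolov form, $\Pic(Y)=\Pic(X)\oplus\langle-2\rangle$ is an even lattice of signature $(1,20)$ with discriminant group $\ZZ/6$.

The map $V\to M-B$ is a cyclic \'etale cover, and $V$ has only constant units. So pullback maps $\Pic(M-B)$ onto $\Pic(V)^\sigma=\Pic(Y)^\sigma$, with kernel of order three generated by $K_M$. Since $\Pic(M-B)$ has rank at least $21$, $\sigma$ acts trivially on $\Pic(Y)$. Thus
$$\Pic(Y)=\Pic(M)/\langle K_M,D_{ij}\rangle .$$
Let $E_T\subset Y$ be the divisor corresponding to $\pi^{-1}(D_T)$. The classes of the $E_T$ generate $\Pic(Y)$.

\begin{proposition}\label{picard}
The assignment $r_T\mapsto[E_T]$ defines an isometry $N\cong\Pic(Y)$.
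\end{proposition}
\begin{proof}
We have $D_T=\Mbar_{0,4}\times\Mbar_{0,5}$. Let $C_T\subset D_T$ be a general fiber of the map which forgets the node on the second factor. It is a smooth rational curve disjoint from $B$. It has degree $-2$ on $D_T$, degree $1$ on the four $D_{T'}$ with $T'\cap T=\emptyset$, and degree $0$ on the other $D_{T'}$. Let $C\subset V$ be one of its three lifts.

We claim that $V\dashrightarrow Y$ is an open immersion near $C$. The symplectic form $\eta$ of $Y$ is regular and nondegenerate on $V$, so the map is an open immersion wherever it is defined. Let $Z$ be a surface in its indeterminacy locus. As $V$ is smooth, the normalized graph contains a divisor $G$ dominating $Z$. By Lemma \ref{small}, $G$ is also contracted in $Y$. If $\eta|_Z\neq0$, then the kernel of $\eta|_G$ has rank one, so the two contractions of $G$ have the same general fibers. This is impossible, since $G\to V\times Y$ is finite. Hence $\eta|_Z=0$.

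On the other hand, the restriction of $\eta$ to a component of $\pi^{-1}(D_T)$ is nonzero, and is pulled back from the base of the ruling by the curves $C$. So it is nonzero on every multisection. A general $C$ therefore misses the indeterminacy locus, as claimed.

It follows that $E_{T'}\cdot C=D_{T'}\cdot C_T$. The divisor $E_T$ is prime: otherwise it would have three components with the same class, and their degrees on $C$ would be $-2,0,0$. For $x\in\Pic(Y)$, the number $(x,E_T)$ is a fixed positive multiple of $\int_{E_T}x\wedge\eta\wedge\bar\eta$. Integrating along the ruling gives $(x,E_T)=\kappa_T\,(x\cdot C)$ with $\kappa_T>0$. If $T\cap T'=\emptyset$ then $\kappa_T=(E_T,E_{T'})=\kappa_{T'}$, so all $\kappa_T$ equal one integer $\kappa$. The form on $\Pic(Y)$ is then $\kappa$ times \eqref{gram}. Its discriminant is $6$, so $\kappa=1$.
\end{proof}

\subsection{The Torelli theorem}
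Identify $N$ with $\Pic(Y)$, and write $x^2=(x,x)$. Let $\pos\subset N_\RR$ be the positive cone, and let $\mc$ be the intersection of $\pos$ with the closed movable cone. Call $r\in N$ a \emph{short root} if $r^2=-2$. We use two facts about Hilbert squares of K3 surfaces, due to Verbitsky and Markman, with the injectivity due to Beauville \cite{Be}. See \cite[Sections 1, 6, 9]{Ma} and \cite{De}.
\begin{enumerate}
\item[(T1)] $\mc$ is a chamber for the group generated by the reflections in short roots. Its simple roots are the primitive vectors on the rays of the prime divisors of negative square.
\item[(T2)] $\Bir(Y)$ acts faithfully on $H^2(Y,\ZZ)$. Its image is the group of Hodge isometries which preserve $\mc$.
\end{enumerate}
Recall also that distinct prime divisors pair nonnegatively.

\begin{proposition}\label{torelli}
The action on $N$ identifies $\PsAut(M)$ with the group $\Gamma$ of isometries of $N$ which preserve $\mc$.
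\end{proposition}
\begin{proof}
The Hodge isometries of $N^\perp\cong A_2$ form the group $\{\pm1\}\times\langle\sigma\rangle$. The lattice $H^2(Y,\ZZ)$ is obtained from $N\oplus N^\perp$ by gluing the subgroups of order three of the two discriminant groups. An element of $\Gamma$ acts on $N^*/N=\ZZ/6$ by $\pm1$. So it extends to a Hodge isometry, uniquely up to powers of $\sigma$. By (T2), $\sigma$ is central in $\Bir(Y)$ and $\Bir(Y)/\langle\sigma\rangle=\Gamma$.

An element of $\Bir(Y)$ commutes with $\sigma$ and scales $\omega$. By Lemma \ref{terminal} it descends to a pseudo-automorphism of $M$. Conversely, a pseudo-automorphism scales $\Omega$ by Lemma \ref{small}, and hence lifts to $\widetilde M$.
\end{proof}

\section{A tiling of the positive cone}
\subsection{An embedding in $II_{1,25}$}
Let $\Lambda=II_{1,25}$. By Conway's theorem \cite{Con}, there is an isotropic vector $w\in\Lambda$ such that the \emph{Leech roots}, the vectors $\alpha$ with $\alpha^2=-2$ and $(\alpha,w)=1$, are the simple roots of the reflection group of $\Lambda$. They are indexed by the points $\lambda$ of the Leech lattice, and
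$$(\alpha_\lambda,\alpha_\mu)=\tfrac12|\lambda-\mu|^2-2.$$
We use the standard coordinates on the Leech lattice \cite[Chapter 4]{CS}, in which $|\lambda|^2=\frac18\sum\lambda_i^2$. Label the coordinates so that $O=\{\infty,1,\dots,7\}$ is an octad and $0\notin O$. Let $O_T$ be the octad containing $T\cup\{\infty,0\}$, and put $\lambda_T=2\cdot1_{O_T}$.

If $T\neq T'$ meet, then $|O_T\cap O_{T'}|=4$. If they are disjoint, then $|O_T\cap O_{T'}|=2$, since otherwise the symmetric difference would be an octad meeting $O$ in six points. So the Leech roots of the points $\lambda_T$ have the Gram matrix \eqref{gram}.

Next, with $\mathbf{1}=(1,\dots,1)$, consider the five points
$$\mathbf{1}+4e_\infty,\qquad 0,\qquad \mathbf{1}+4e_0,\qquad 2\cdot1_O,\qquad 4e_\infty+4e_0 .$$
Consecutive points are at squared distance $6$, and the other pairs are at squared distance $4$. Each of the five is at squared distance $4$ from every $\lambda_T$. Their Leech roots $a_1,\dots,a_5$ thus span a lattice $A$ of type $A_5$, orthogonal to the roots of the $\lambda_T$. The lattice $A$ is primitive, so $A^\perp$ has rank $21$ and discriminant $6$, as does $N$. Hence $r_T\mapsto\alpha_{\lambda_T}$ identifies $N$ with $A^\perp$.

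Put $h=\frac12\sum_Tr_T$. Then $(h,r_T)=1$ for all $T$, so $h$ is the projection of $w$ to $N_\RR$. That is,
$$h=w+\rho,\qquad \rho=\sum_{k=1}^5\tfrac{k(6-k)}2\,a_k .$$
We have $h^2=35/2$. Every prime divisor other than the $E_T$ pairs nonnegatively with all $r_T$, and so positively with $h$. By (T1), $h$ is an interior point of $\mc$.

\begin{defi}
The hyperplanes orthogonal to the roots of $\Lambda$ not in $A$ form a locally finite arrangement in $\pos$. A \emph{tile} is the closure in $\pos$ of a component of its complement. Let
$$\md=\{x\in\pos\mid(x,\alpha)\geq0\text{ for all Leech roots }\alpha\}.$$
\end{defi}
For a Leech root $\alpha\notin A$ we have $(h,\alpha)=1+(\rho,\alpha)\geq1$. So $\md$ is a tile with $h$ in its interior, and $\md\subset\mc$. Every isometry of $N$ extends to $\Lambda$ by $\pm1$ on $A$. Hence the isometries preserving $\pos$ permute the tiles.

\subsection{Vectors as weighted sets of triples}
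For $x\in N_\RR$, put
$$u_T=(x,r_T),\qquad u_{ij}=\sum_{T\supset\{i,j\}}u_T,\qquad s=\sum_Tu_T=2(x,h).$$
Note that $x\in N^*$ if and only if all $u_T$ are integers.
\begin{lemma}\label{design}
There are unique numbers $c_1,\dots,c_7$ with $u_{ij}=c_i+c_j$. They satisfy $\sum c_i=s/2$, and
\begin{equation}\label{norm}
x^2=\frac{s^2}{48}+\frac1{12}\sum_ic_i^2-\frac13\sum_Tu_T^2 .
\end{equation}
Conversely, every $u\in\RR^{35}$ whose sums $u_{ij}$ have the form $c_i+c_j$ comes from some $x\in N_\RR$.
\end{lemma}
\begin{proof}
For $x=r_T$ we have $s=2$, with $c_i=-1$ on $T$ and $c_i=1$ off $T$. The existence of the $c_i$, and their sum, follow by linearity. It suffices to check the polarization of \eqref{norm} on pairs $r_T,r_{T'}$. For $|T\cap T'|=3,2,1,0$, the dot product of the vectors $c$ is $7,3,-1,-5$, and that of the vectors $u$ is $8,1,0,-4$. The formula gives $-2,0,0,1$, as it should.

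The map $(u_T)\mapsto(u_{ij})$ is onto $\RR^{21}$. So the vectors in the last claim form a space of dimension $35-21+7=\dim N_\RR$.
\end{proof}

\subsection{The walls of $\md$}
\begin{proposition}\label{walls}
The walls of $\md$ form four orbits under $S_7$. They are given by $(x,\cdot)\geq0$ for the following vectors $x\in N^*$.
\begin{enumerate}
\item[(a)] $x=r_T$.
\item[(b)] $u$ is the indicator function of the lines of a Fano plane. Here $x^2=-7/6$.
\item[(c)] $u$ is the indicator function of a $2$-$(6,3,2)$ design. Here $x^2=-2/3$ and $3x\in N$.
\item[(d)] Up to relabeling, $u$ is the indicator function of $123$, $456$ and the nine triples $ij7$ with $i\leq3<j\leq6$. Here $x^2=-1/2$ and $2x\in N$.
\end{enumerate}
The stabilizer of $\md$ in the isometry group of $N$ is $S_7$.
\end{proposition}
\begin{proof}
A wall comes from a Leech root $\alpha\notin A$ whose projection $x\in N^*$ has negative square. Then $J=\{a_1,\dots,a_5,\alpha\}$ is a Dynkin diagram, so $\alpha$ is joined to at most one $a_k$. Put $k=0$ if it is joined to none. We have $\alpha=x+y_k$, where $y_k\in A^*$ is defined by $(y_k,a_i)=\delta_{ik}$. Since $y_k^2=-k(6-k)/6$ and $(h,\alpha)=1+k(6-k)/2$, the possibilities are
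$$\begin{array}{c|cccc}
k&0&1,5&2,4&3\\ \hline
x^2&-2&-7/6&-2/3&-1/2\\
s&2&7&10&11
\end{array}$$
The order of $x$ in $N^*/N$ is the order of $k$ in $\ZZ/6$.

Suppose $\alpha$ is not one of the $r_T$. Then all $u_T$ are nonnegative integers. Summing $u_{ij}=c_i+c_j$ over $j$ gives $2\sum_{T\ni i}u_T=5c_i+s/2$. Also $2c_i=u_{ij}+u_{il}-u_{jl}$ is an integer. Therefore
$$c_i\equiv-s/2\pmod 2,\qquad c_i\geq-s/10,\qquad c_i+c_j\geq0,\qquad\sum c_i=s/2 .$$
For $s=2$ there is no solution. For $s=7,10,11$ the only solutions, up to order, are
$$(\tfrac12,\dots,\tfrac12),\qquad(1,\dots,1,-1),\qquad(\tfrac12,\dots,\tfrac12,\tfrac52).$$
In each case \eqref{norm} gives $\sum u_T^2=s$, so $u$ is the indicator function of a set of triples. In the first case each pair is covered once, which is (b). In the second the point $7$ is not used and every other pair is covered twice, which is (c). In the third, the triples containing $7$ define a cubic graph on the other six points, and its complement is a union of triangles. This is (d).

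Conversely, let $x\in N^*$ be given by (b), (c) or (d), using Lemma \ref{design}. The $y_k$ represent $A^*/A$, so $\alpha=x+y_k\in\Lambda$ for some $k$. Since $\alpha^2$ is even, $k$ is as in the table, and then $\alpha$ is a Leech root. In each of the cases (a)--(d), let $\rho_J$ be half the sum of the positive roots of $J$. Then $w+\rho_J$ is the projection of $h$ to $x^\perp$, and it pairs to at least $1$ with every Leech root outside $J$. So $x$ defines a wall, and
\begin{equation}\label{center}
\text{the projection of $h$ to $x^\perp$ lies in the relative interior of this wall.}
\end{equation}

Finally, $S_7$ fixes $h$ and so preserves $\md$. An isometry preserving $\md$ permutes the $r_T$, because they are the only primitive wall vectors of square $-2$ which do not lie in $2N^*$. It is therefore given by an automorphism of the graph of disjoint triples in $[7]$. The automorphism group of this graph is $S_7$ \cite[Section 7.8]{GR}.
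\end{proof}

\section{Crossing the Fano walls}
We use the notation of Section \ref{introwhite}, and write $[ij]=\det(v_i,v_j)$. Let $U=M^0-\bigcup_pZ_p$. Each $Q_p$ is irreducible: it is a multilinear invariant of six vectors, so a proper factorization would involve a bracket, and no bracket divides it.

\subsection{White's map on $U$}
\begin{lemma}\label{minors}
For $x\in M^0$, the seven points $F_L$ are in linearly general position if and only if $x\in U$.
\end{lemma}
\begin{proof}
Four lines of the Fano plane either include the three lines through some point $p$, or are the four lines missing some point $p$. In the first case, the determinant of the four cubics is a nonzero constant times $Q_p\prod_{i\in L}[pi]$, where $L$ is the fourth line.

In the second case, label the four lines $135,146,236,245$. If $v_1=v_2$ the four cubics have a common factor, and likewise for $34$ and $56$. So the determinant is $[12][34][56]$ times a multilinear invariant of $v_1,\dots,v_6$. This invariant is fixed by $(12)(34)$ and $(34)(56)$, and changes sign under $(13)(24)$. In the five-dimensional space of multilinear invariants, the first two conditions define the span of $Q_p$ and $[12][34][56]$. The third singles out $Q_p$. The multiple of $Q_p$ is nonzero, because the four cubics are independent when $x_1=x_3=0$, $x_2=x_5=\infty$ and $x_4=x_6=1$.
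\end{proof}

\begin{lemma}\label{invol}
$\iota$ is a regular involution of $U$. It normalizes $H$, and acts on $H$ by an outer automorphism.
\end{lemma}
\begin{proof}
For $x\in U$, six of the $F_L$ lie on a unique twisted cubic $C'$. By White's theorem and continuity, $C'$ contains the seventh. So $\iota$ is a morphism $U\to M^0$.

Divisors of degree three on $C'$ are the points of the dual space $(\PP^3)^*$. The divisor formed by the three $F_L$ with $L\ni p$ is cut out by the plane $v_p\cdot\Sym^2\CC^2$. These seven planes are the cubics attached to $\iota(x)$. Now $v\mapsto v\cdot\Sym^2\CC^2$ embeds $\PP^1$ as a twisted cubic in $(\PP^3)^*$. So the seven planes are in linearly general position, whence $\iota(x)\in U$, and $\iota(\iota(x))=x$.

By construction, conjugation by $\iota$ is the automorphism of $H$ induced by the polarity. It exchanges stabilizers of points and of lines, so it is outer.
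\end{proof}

Thus $\langle H,\iota\rangle\cong\operatorname{Aut}(H)=\PGL_2(7)$. Note that $H$ is its own normalizer in $S_7$, since the lines form its only orbit of seven triples. So no element of $S_7$ acts on $H$ as $\iota$ does.

\subsection{Proof of Theorem \ref{white}}\label{proofwhite}
Write $\iota^*\Omega=\varphi\,\Omega$. Then $\varphi$ is a unit on $U$, and its divisor is $H$-invariant. As a function of the $v_i$, it is a constant times a monomial of multidegree zero in the $[ij]$ and the $Q_p$. The group $H$ is transitive on points and on pairs. Both $\prod Q_p$ and $\prod[ij]$ have degree six in each $v_i$. Hence, up to a constant,
$$\varphi=\Bigl(\prod_pQ_p\Big/\prod_{i<j}[ij]\Bigr)^k$$
for some integer $k$. So $\iota^*\Omega$ has order $-1-k$ along the $D_{ij}$, and order $k$ along the $Z_p$. By Lemma \ref{terminal}, $k$ is $0$ or $-1$. If $k=-1$, the same lemma shows that $\iota$ maps the seven $Z_p$ onto seven of the $D_{ij}$. These would form an $H$-stable set, which is impossible. So $k=0$, and $\iota$ is a pseudo-automorphism.

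Therefore $\iota$ permutes the components of $M-U$. They form four $H$-orbits: the $21$ divisors $D_{ij}$, the $28$ divisors $D_T$ with $T$ not a line, the seven $D_L$, and the seven $Z_p$. The first two orbits are preserved by $\iota$, so it fixes
$$f=\sum_{T\text{ not a line}}r_T .$$
The space $N_\RR^H$ is the plane spanned by $f$ and $\sum_Lr_L$. It contains the wall vector $x$ of our Fano plane, and $(x,f)=0$. So $\iota(x)=\pm x$.

If $\iota(x)=x$, then $\iota$ fixes $h$ and preserves $\md$. By Propositions \ref{torelli} and \ref{walls} it lies in $S_7$, contrary to what we have just noted. So $\iota(x)=-x$. In particular $\iota$ does not fix $\sum_Lr_L$, and so it exchanges the $D_L$ with the $Z_p$. This proves Theorem \ref{white}.

\begin{corollary}\label{cross}
$\iota(\md)$ is the tile adjacent to $\md$ along the wall of the chosen Fano plane.
\end{corollary}
\begin{proof}
The point \eqref{center} is $H$-invariant and orthogonal to $x$, so it is a multiple of $f$. Exactly two tiles contain it. The isometry $\iota$ fixes it and exchanges the two sides of $x^\perp$.
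\end{proof}

\section{The structure of the group}
Call $b\in N$ a \emph{long root} if $b^2=-6$ and $b\in3N^*$. The reflection $z\mapsto z+\frac13(z,b)b$ preserves $N$. As in the proof of Proposition \ref{walls}, $b/3$ is the projection of a root of $\Lambda$. So the mirrors of short and of long roots belong to the arrangement which defines the tiles.

Let $W'$ be the group generated by the reflections in short and long roots, and let $\mc'$ be its chamber containing $\md$. Then $\md\subset\mc'\subset\mc$, and both chambers are unions of tiles. Walls of types (a) and (d) lie on short mirrors, and walls of type (c) lie on long mirrors. A wall of type (b) lies on no mirror of $W'$, since neither $7/12$ nor $7/36$ is a rational square.

Let $\Gamma_0$ be the group of isometries of $N$ which preserve $\mc'$. It is contained in $\Gamma$.

\subsection{The reflections}
The reflection in a long mirror which meets the interior of $\mc$ preserves $\mc$. Let $R$ be the group generated by these reflections. It is a normal subgroup of $\Gamma$.

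\begin{proposition}\label{free}
$\Gamma=R\rtimes\Gamma_0$, and $R$ is the free product of the groups of order two generated by the reflections in the long walls of $\mc'$.
\end{proposition}
\begin{proof}
Suppose that the mirrors of two non-proportional long roots $b,b'$ meet in $\pos$. Then $b$ and $b'$ span a negative definite plane, so $|(b,b')|<6$. Both $b/3$ and $b'/3$ have order three in $N^*/N$. After changing the sign of $b'$, we may assume that $r=(b-b')/3$ lies in $N$. Then $r^2$ is an even integer with $-8/3<r^2<0$. So $r$ is a short root, and its mirror contains the intersection.

Hence no two long mirrors meet in the interior of $\mc$. They cut this convex set into chambers of $W'$ whose adjacency graph is a tree. The reflections in the long walls of $\mc'$ generate a subgroup of $R$ which is transitive on these chambers. Since $R\subset W'$ acts freely on chambers, this subgroup is $R$, and the tree is its Cayley graph. Both claims follow.
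\end{proof}

\subsection{The amalgam}
\begin{proposition}\label{amalgam}
$\Gamma_0$ is transitive on the tiles in $\mc'$, and $\Gamma_0=S_7*_H\langle H,\iota\rangle$.
\end{proposition}
\begin{proof}
Let $\mathcal{T}$ be the adjacency graph of the tiles in $\mc'$. It is connected. The edges at $\md$ are the walls of type (b), which $S_7$ permutes transitively with stabilizer $H$. By Corollary \ref{cross}, $\iota$ lies in $\Gamma_0$ and reverses one of these edges. So $\Gamma_0$ is transitive on vertices and on oriented edges. The stabilizer of the vertex $\md$ is $S_7$, and the stabilizer of the unoriented edge is $\langle H,\iota\rangle$.

We claim that $\mathcal{T}$ is a tree. It suffices to show that no codimension two face of $\md$ meets the interior of $\mc'$. For then the walls between tiles are pairwise disjoint hyperplane sections of that open convex set.

Such a face would lie on two walls of type (b), coming from Leech roots $\alpha=x+y_k$ and $\alpha'=x'+y_{k'}$ with $k,k'\in\{1,5\}$. The roots $a_1,\dots,a_5,\alpha,\alpha'$ form a Dynkin diagram. It has no cycle, so $(\alpha,\alpha')=0$ and $(x,x')=-(y_k,y_{k'})$. There are two cases.
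\begin{itemize}
\item If $k\neq k'$, then $(x,x')=1/6$ and $x+x'\in N$. So $x+x'$ is a short root.
\item If $k=k'$, then $(x,x')=5/6$ and $x+x'$ has order three in $N^*/N$. So $3(x+x')$ is a long root.
\end{itemize}
In both cases the face lies on a mirror of $W'$, which proves the claim.

Now $\Gamma_0$ acts on the barycentric subdivision of $\mathcal{T}$ with a single edge as fundamental domain. The proposition follows from \cite[I.4.1]{Se}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{torelli}, $\PsAut(M)=\Gamma$. The map \eqref{tau} is the reflection in a wall of $\md$ of type (c). So it lies in $R$, and comes from a unique pseudo-automorphism $\tau$.

Every long wall of $\mc'$ contains a wall of some tile in $\mc'$. By Propositions \ref{walls} and \ref{amalgam}, the long walls form one orbit under $\Gamma_0$. Hence $R$ is generated by the $\Gamma_0$-conjugates of $\tau$, and is the normal closure of $\tau$. The theorem now follows from Propositions \ref{free} and \ref{amalgam}.

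\section{Complements}
\subsection{Proof of Corollary \ref{s21}}
By Lemmas \ref{terminal} and \ref{small}, $\PsAut(M)$ permutes the $D_{ij}$. Its image $G\subset S_{21}$ contains $S_7$ acting on pairs, so $G$ is primitive. The image of $\iota$ acts on $H$ by an outer automorphism, so $G\neq S_7$.

The primitive groups of degree $21$ are $\PGL_2(7)$, $A_7$, $S_7$, four groups with socle $\PSL_3(4)$, $A_{21}$ and $S_{21}$ \cite{Si}. The simple group $\PSL_3(4)$ does not contain $A_7$: the index would be $8$, which would give $\PSL_3(4)\cong A_8$. So $G\supset A_{21}$. A transposition of $[7]$ acts on pairs as a product of five transpositions, so $G=S_{21}$.

\subsection{Proof of Corollary \ref{rigid}}
Let $E\subset Y$ correspond to $\pi^{-1}(D)$. Taking symmetric functions of $\sigma$-conjugates, we see that the condition on $D$ means $h^0(Y,mE)=1$ for all $m>0$.

All components of $E$ have the same class. If $E^2<0$, then $E$ is prime and the condition holds. If $E^2\geq0$, then $E$ lies in the closure of $\mc$ by (T1). It is then big, or else it has square zero and a multiple defines a rational Lagrangian fibration \cite[Theorem 1.5]{BM}. So the condition fails. A prime divisor of negative square is determined by its class, and hence is $\sigma$-invariant. By (T1), the divisors $D$ in question therefore correspond bijectively to the simple roots of $\mc$.

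By Propositions \ref{free} and \ref{amalgam}, $\Gamma$ is transitive on the tiles in $\mc$. So every simple root is equivalent to $r_T$, or to $2x$ with $x$ of type (d). Only the second kind lies in $2N^*$, so there are exactly two orbits. The first contains the $Z_p$, by Theorem \ref{white}. The Hilbert--Chow divisor has class $2\delta$, where $\delta$ generates the summand $\langle-2\rangle$ of $N$. Since $\delta\in2N^*$, this divisor belongs to the second orbit.

\subsection{The involution $\tau$ and the K3 surface}
The surface $X$ has the elliptic fibration $y^2=x^3+t^5(t-1)^2$, with two fibers of type $II^*$ and one of type $IV$. The involution $y\mapsto-y$ exchanges the two components $a,a'$ of the last fiber which miss the zero section, and preserves the zero section and all other components. So the induced automorphism of $Y$ acts on $N$ as the reflection in the long root $a-a'$. Its mirror contains an ample class. By Propositions \ref{free} and \ref{amalgam}, all long mirrors meeting the interior of $\mc$ are equivalent under $\Gamma$. Hence this involution descends to a conjugate of $\tau$.

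\end{document}
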